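\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Omc}{\mathbb{O}}
\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\PCTL}{\mathsf{PCTL}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\Pop}{\mathbf{P}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\row}{\mathrm{row}}
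\newcommand{\exit}{\mathrm{exit}}
\newcommand{\loc}[1]{\mathsf{#1}}
\newcommand{\OptValOne}{\mathrm{OptValOne}}

\title{Branching-time model checking of probabilistic\\
one-counter processes is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Probabilistic one-counter processes (pOCs), also known as discrete-time
quasi-birth-death processes, are Markov chains generated by a finite control
and a single counter. We study model checking of probabilistic computation tree
logic ($\PCTL$) over pOCs. In the absence of probabilities, $\CTL$ defines only
ultimately periodic sets of counter values, and model checking is
$\PSPACE$-complete. First, we exhibit aperiodic $\PCTL$-definable sets that turn
one counter into an enumerator of all $k$-tuples of natural numbers. This rests
on Baker's theorem on linear forms in logarithms. Second, we deduce that model
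checking pOCs is undecidable for a fixed $\PCTL$ formula, which consists of three
nested reachability operators. Third, we show undecidability for a fixed pOC,
with a single probability bound of the formula as the only input. Finally, we
prove that almost-sure reachability in one-counter Markov decision processes is
$\EXPTIME$-complete. This problem was known to lie between $\PSPACE$ and $\EXPTIME$.
\end{abstract}

\section{Introduction}

Probabilistic pushdown automata model sequential programs that use both
recursion and random choice. Their model checking problem is decidable for
$\omega$-regular properties, and also for the qualitative fragment of the
branching-time logic $\PCTL$ \cite{HJ94}, in which probabilities are compared only
with $0$ and $1$; see \cite{KEM06} and the survey \cite{BEKK13}. For full $\PCTL$
it is undecidable \cite{BKS05}. The proof stores a candidate solution of Post's
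correspondence problem on the stack, and so it needs several stack symbols.

With one stack symbol above the bottom marker, one obtains probabilistic
one-counter processes (pOCs). They are equivalent to the discrete-time
quasi-birth-death processes of queueing theory \cite{EWY10}, and their linear-time
properties admit efficient quantitative analysis \cite{BKK14}. For
non-probabilistic one-counter processes (OCPs), branching time is well understood
too. Serre \cite{Ser06} placed the modal $\mu$-calculus in $\PSPACE$. G\"oller and
Lohrey \cite{GL10} bounded the periods of the sets of counter values that $\CTL$
can define, and they proved $\PSPACE$-hardness both for a fixed $\CTL$ formula and
for a fixed OCP. To our knowledge, it has remained open whether the probabilistic
counterpart of their problem, $\PCTL$ over pOCs, is decidable.

In this paper we show that it is not, under either of the two restrictions
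considered in \cite{GL10}. Model checking pOCs is undecidable for the fixed formula
\begin{equation}\label{eq Phi}
\Phi\ =\ \Pop_{>0}\,\F\Bigl(\ps\wedge\Pop_{>1/2}\,\F\bigl(\pb\vee
(\pc\wedge\Pop_{>1/2}\,\F\,\pa)\bigr)\Bigr)
\end{equation}
(Thm.~\ref{thm data}). This formula has no negation, and its only temporal
operator is ``eventually''. It thus lies in the probabilistic analogue of the
fragment $\EF$, which over OCPs is $\mathsf{P}^{\mathsf{NP}}$-complete \cite{GL10}.
The processes in our reduction toss only fair coins, reverse the counter once,
and stop in finite expected time. We also construct a fixed pOC with an
undecidable model checking problem (Thm.~\ref{thm expression}).

The difficulty is that a counter cannot store a word, and the process has no
means of decoding its value. We let the formula do the decoding. One probability
bound can test the sign of a linear recurrence sequence at the current counter
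value. From such signs we obtain nested sets of counter values, each far sparser
than the previous one. They act like the carries of an odometer whose wheels keep
growing, and the readings of this odometer exhaust $\N^k$
(Thm.~\ref{thm odometer}). A second probability bound evaluates a polynomial at the
current reading. This gives a reduction from Hilbert's tenth problem.

Several ingredients are known. The simulation of signed matrices by stochastic
ones goes back to Turakainen \cite{Tur69}. It has been used to show that threshold
problems for Markov chains \cite{AAOW15} and for one-counter Markov decision
processes \cite{PB24} are as hard as the Positivity problem for linear recurrence
sequences. Sequences that test whether a rotation hits a shrinking target
occur in the Diophantine hardness results of Ouaknine and Worrell \cite{OW14}.
Hilbert's tenth problem was reduced to threshold problems for probabilistic
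automata in \cite{BHH13}, where the input word supplies the unknowns. In our setting
there is no input word, and the odometer takes its place.

In Sec.~\ref{S MDP} we turn to one-counter Markov decision processes (OC-MDPs),
where a controller resolves some of the choices. Deciding whether the controller
can almost surely reach counter value zero in a given set of locations is
$\PSPACE$-hard and in $\EXPTIME$ \cite{BBEKW10}; see also \cite[Sec.~8]{GL10}. We
close this gap by proving $\EXPTIME$-hardness (Thm.~\ref{thm mdp}). In the table
below, (*) indicates the results of this paper.

\begin{center}
\begin{tabular}{l|l|l}
\textbf{Problem} & \textbf{Pushdown} & \textbf{One counter}\\ \hline
$\CTL$ & $\EXPTIME$-complete & $\PSPACE$-complete\\ \hline
qualitative $\PCTL$ & decidable & decidable\\ \hline
$\PCTL$, fixed formula & undecidable & undecidable (*)\\ \hline
$\PCTL$, fixed system & undecidable & undecidable (*)\\ \hline
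almost-sure reachability with a controller & undecidable \cite{EY05} &
$\EXPTIME$-complete (*)
\end{tabular}
\end{center}

\section{Preliminaries}

Let $\N=\{0,1,\ldots\}$ and $[k]=\{1,\ldots,k\}$. We write $v_j$ for entry $j$ of a
vector $v$, and $\row_j(M)$ for row $j$ of a matrix $M$. An {\em integer linear
recurrence sequence} (LRS) is a sequence $u(n)=(M^nv)_1$ given by
$M\in\Z^{d\times d}$ and $v\in\Z^d$. The following fact is standard.

\begin{lemma}\label{L linear}
Given affine maps $f_w:\Z^k\to\Z^k$ with integer coefficients, indexed by a finite
set, a point $z\in\Z^k$, and a polynomial $P\in\Z[x_1,\ldots,x_k]$, one can compute
integer matrices $M_w$ and an integer vector $v$ such that for all $n\geq0$ and all
indices $w_1,\ldots,w_n$,
\[
P\bigl(f_{w_n}\circ\cdots\circ f_{w_1}(z)\bigr)=(M_{w_n}\cdots M_{w_1}v)_1 .
\]
\end{lemma}

\begin{proof}
Let $V(x)$ list $P(x)$ followed by all monomials of degree at most $\deg P$. Every
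entry of $V(f_w(x))$ is an integer combination of these monomials. Hence
$V(f_w(x))=M_wV(x)$ for some integer matrix $M_w$. Take $v=V(z)$.
\end{proof}

For a row vector $r\in[-1,1]^d$, let $\mix(r)$ be the probability distribution on
$[d]\times\{\pm1\}$ that gives $(j,\tau)$ the probability $(1+\tau r_j)/(2d)$. For
every real $Z$ and every real vector $y$ of length $d$,
\begin{equation}\label{eq mix}
\E_{(j,\tau)\sim\mix(r)}\,[\,Z+\tau y_j\,]\ =\ Z+\frac{r\cdot y}{d}.
\end{equation}

\section{Probabilistic one-counter processes and PCTL}

A {\em probabilistic one-counter process} (pOC) is a tuple
$\Omc=(Q,\{Q_p\}_p,\delta_0,\delta_{>0})$. Here $Q$ is a finite set of
{\em locations}, and $Q_p\subseteq Q$ is the set of locations labeled by the
proposition $p$; only finitely many propositions are used. For $q\in Q$,
$\delta_0(q)$ is a rational probability distribution on $\{0,1\}\times Q$, and
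$\delta_{>0}(q)$ is one on $\{-1,0,1\}\times Q$. The pOC defines a Markov chain on
the set $Q\times\N$ of {\em configurations}. From $(q,n)$ it moves to $(q',n+e)$,
where $(e,q')$ is drawn from $\delta_0(q)$ if $n=0$ and from $\delta_{>0}(q)$
otherwise. In our constructions, a transition leaves the counter unchanged unless
we say otherwise.

The formulas of $\PCTL$ are given by
\[
\varphi\ ::=\ p\ \mid\ \neg\varphi\ \mid\ \varphi\wedge\varphi\ \mid\
\varphi\vee\varphi\ \mid\ \Pop_{\bowtie\theta}\,\X\varphi\ \mid\
\Pop_{\bowtie\theta}\,(\varphi\,\U\,\varphi),
\]
where ${\bowtie}\in\{<,\leq,=,\geq,>\}$ and $\theta\in[0,1]$ is rational. A
configuration satisfies $\Pop_{\bowtie\theta}\,\pi$ if the probability $\rho$ that
a run from it satisfies the path formula $\pi$ obeys $\rho\bowtie\theta$. We need
only the path formula $\F\varphi=\mathit{true}\,\U\,\varphi$, which says that some
configuration of the run, possibly the first, satisfies $\varphi$.

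The {\em $\varphi$-bias} of a configuration is
\[
\bias_\varphi(q,n)\ =\ 2\Pr\nolimits_{(q,n)}(\F\varphi)-1 .
\]
It is positive if and only if $(q,n)\models\Pop_{>1/2}\F\varphi$. If
$(q,n)\models\varphi$, then the bias is $1$. Otherwise it is the expected bias of the
next configuration, and it is $-1$ if $(q,n)$ is absorbing.

\section{Tools from number theory}

We use two classical results. The first is due to Davis, Putnam, Robinson, and
Matiyasevich.

\begin{theorem}[see \cite{Mat93}]\label{thm dprm}
For every recursively enumerable set $K\subseteq\N$ there is a polynomial
$P\in\Z[x_1,\ldots,x_k]$ such that $h\in K$ if and only if $P$ has a root in $\N^k$
with $x_1=h$. In particular, it is undecidable whether a given integer polynomial
has a root in the natural numbers.
\end{theorem}

Fix the complex number $\lambda=(3+4\mathrm{i})/5$. It has modulus $1$. It is not an
algebraic integer, and hence not a root of unity. Baker's theorem, applied to the
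nonzero linear forms $n\log\lambda-2j\log(-1)$ with $|j|\leq n$, gives the following
bound.

\begin{theorem}[see \cite{BW93}]\label{thm baker}
There are a real $c>0$ and an integer $C\geq1$ such that
$|\lambda^n-1|\geq c\,n^{-C}$ for all $n\geq1$.
\end{theorem}

We fix $c$ and $C$. The integer $C$ is built into our reductions.

\section{Aperiodic behaviour: enumerating tuples with one counter}\label{S odometer}

For an integer $e\geq1$ let
\[
S(e)\ =\ \{\,n\in\N\ \mid\ n\cdot|\lambda^n-1|^{2e}<1\,\}.
\]
Then $0\in S(e)$. Every positive $n\in S(e)$ satisfies $|\lambda^n-1|<1$, so
$S(e)\subseteq S(e')$ whenever $e\leq e'$.

\begin{lemma}\label{L sign}
Given $e$, one can compute an LRS $u$ without zeros such that
$S(e)=\{n\mid u(n)>0\}$.
\end{lemma}

\begin{proof}
Iterate the affine map $(n,f,g,h)\mapsto(n+1,\,5f,\,3g-4h,\,4g+3h)$ on $(0,1,1,0)$.
After $n$ steps we have $f=5^n$ and $g+h\mathrm{i}=(3+4\mathrm{i})^n$, so
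$|\lambda^n-1|^2=2-2g/f$. Put
\[
u(n)\ =\ f^e-n\,(2f-2g)^e\ =\ 5^{en}\bigl(1-n\,|\lambda^n-1|^{2e}\bigr).
\]
This is an LRS by Lemma~\ref{L linear}, and all its values are odd.
\end{proof}

The next lemma bounds the gaps of $S(e)$ from both sides. The implied constants
depend only on $e$.

\begin{lemma}\label{L gaps}
Let $e\geq C+1$. For all sufficiently large $N$ the following hold.
\begin{itemize}
\item[(a)] Distinct elements of $S(e)$ that are at least $N$ differ by
$\Omega(N^{1/(2Ce)})$.
\item[(b)] For every $n\leq 2N$ there is $n'\in S(e)$ with
$n<n'\leq n+O(N^{(C+1)/(2e)})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $n,n'\in S(e)$ with $N\leq n<n'$. By Thm.~\ref{thm baker},
\[
c\,(n'-n)^{-C}\ \leq\ |\lambda^{n'}-\lambda^n|\ \leq\
|\lambda^{n'}-1|+|\lambda^n-1|\ <\ 2N^{-1/(2e)} .
\]

(b) Let $\varepsilon=(3N)^{-1/(2e)}$. Every $n'\leq3N$ with
$|\lambda^{n'}-1|<\varepsilon$ belongs to $S(e)$. By the pigeonhole principle, two of
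the points $\lambda^0,\ldots,\lambda^{\lceil7/\varepsilon\rceil}$ are at angular
distance less than $\varepsilon$. Hence there is an integer
$1\leq q\leq8/\varepsilon$ such that multiplication by $\lambda^q$ is a rotation, in
one of the two directions, by an angle $0<\vartheta<\varepsilon$. By
Thm.~\ref{thm baker} we have $\vartheta\geq|\lambda^q-1|\geq c\,q^{-C}$.

The points $\lambda^{n+jq}$ with $1\leq j\leq\lceil2\pi/\vartheta\rceil+1$ go around
the whole circle in steps of angle $\vartheta$. So one of them is at distance less
than $\varepsilon$ from $1$. For this $j$ we have
$jq=O(q^{C+1})=O(N^{(C+1)/(2e)})$, which is $O(\sqrt N)$. Thus $n'=n+jq$ is at most
$3N$ for large $N$, and so $n'\in S(e)$.
\end{proof}

Now fix $k\geq1$. For $i\in[k]$ put $e_i=(C+1)^{2(k-i)+1}$ and $S_i=S(e_i)$, and let
$S_0=\N$. Then $S_0\supseteq S_1\supseteq\cdots\supseteq S_k$. The {\em reading}
$x(n)=(x_1(n),\ldots,x_k(n))$ is defined by $x(0)=(0,\ldots,0)$ and, for $n\geq1$,
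\begin{equation}\label{eq reading}
x_i(n)\ =\ \begin{cases}
0 & \text{if } n\in S_i,\\
x_i(n-1)+1 & \text{if } n\in S_{i-1}\setminus S_i,\\
x_i(n-1) & \text{otherwise.}
\end{cases}
\end{equation}
In other words, if $n_i$ is the largest element of $S_i$ that is at most $n$, then
$x_i(n)$ is the number of elements of $S_{i-1}$ in the interval $(n_i,n]$.

\begin{theorem}\label{thm odometer}
The map $x:\N\to\N^k$ is surjective.
\end{theorem}

\begin{proof}
Fix $(a_1,\ldots,a_k)\in\N^k$ and let $N$ be large. Implied constants may depend on
$k$ and on the $a_i$, but not on $N$. Let $n_k$ be the first element of $S_k$ after
$N$. For $i=k,\ldots,1$, let $n_{i-1}$ be the $a_i$-th element of $S_{i-1}$ after
$n_i$, with $n_{i-1}=n_i$ if $a_i=0$. Since the sets are nested, $n_i\in S_i$ for all
$i$.

This takes $1+a_1+\cdots+a_k$ steps, each to the next element of one of the sets. By
Lemma~\ref{L gaps}(b) and induction, each step has length $O(\sqrt N)$ and all
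numbers stay below $2N$. Between $n_i$ and $n_0$ we take steps only in
$S_0,\ldots,S_{i-1}$. Therefore $n_0-n_1=a_1$, and for $i\geq2$,
\[
n_0-n_i\ =\ O\bigl(N^{(C+1)/(2e_{i-1})}\bigr)\ =\ O\bigl(N^{1/(2(C+1)e_i)}\bigr).
\]
In both cases $n_0-n_i=o(N^{1/(2Ce_i)})$. By Lemma~\ref{L gaps}(a), the interval
$(n_i,n_0]$ contains no element of $S_i$ once $N$ is large enough. So for every
$0\leq i\leq k$, the largest element of $S_i$ that is at most $n_0$ is $n_i$.
Consequently, the elements of $S_{i-1}$ in $(n_i,n_0]$ are those in
$(n_i,n_{i-1}]$, and there are $a_i$ of them. Hence $x(n_0)=(a_1,\ldots,a_k)$.
\end{proof}

\section{PCTL is undecidable for a fixed formula}\label{S data}

Let
\[
\psi=\Pop_{>1/2}\F\,\pa\qquad\text{and}\qquad\chi=\pb\vee(\pc\wedge\psi),
\]
so that the formula in (\ref{eq Phi}) is
$\Phi=\Pop_{>0}\F(\ps\wedge\Pop_{>1/2}\F\chi)$.

We want a process that counts down and, at each counter value, applies a matrix
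selected by the signs of some LRS. A process cannot branch on the truth of a
formula, so it guesses these signs, and $\psi$ detects the wrong guesses. Exactly
one of the two possible guesses is wrong. The contribution of wrong guesses to the
$\chi$-bias is therefore a known constant, which we cancel.

\begin{proposition}\label{prop main}
Let $u_1,\ldots,u_k$ be LRS without zeros, and let $w(n)\in\{\pm1\}^k$ be the word of
the signs of $u_1(n),\ldots,u_k(n)$. Let $M_w$, for $w\in\{\pm1\}^k$, be square
integer matrices, and let $v$ be an integer vector of the same dimension. Define
\[
y(0)=v,\qquad y(n)=M_{w(n)}\,y(n-1)\quad(n\geq1).
\]
From these data one can compute a pOC that never increments its counter, and a
location $q$, such that $\bias_\chi(q,n)$ is a positive multiple of $y_1(n)$ for
every $n\in\N$.
\end{proposition}

\begin{proof}
Write $u_i(n)=(N_i^nv^{(i)})_1$. By padding with zeros, we may assume that all
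matrices and vectors have the same dimension $d$, which is a power of two. Let $B$
be a power of two that bounds the absolute values of all their entries. Below,
$\sigma$ and $\tau$ range over $\{\pm1\}$, $i$ ranges over $[k]$, and $j$ ranges over
$[d]$. A location carries only the propositions that we mention.

\medskip\noindent{\em Sinks.}
There are four absorbing locations $\loc{sink}(\sigma,\tau)$. Such a location is
labeled by $\pa$ if $\sigma=1$, and by $\pb$ if $\tau=1$. For $\xi,\eta\in[-1,1]$,
the instruction $\exit(\xi,\eta)$ moves to $\loc{sink}(\sigma,\tau)$ with
probability $(1+\sigma\xi)(1+\tau\eta)/4$. After this instruction the expected
$\pa$-bias is $\xi$ and the expected $\chi$-bias is $\eta$.

\medskip\noindent{\em Sign tests.}
At counter value $0$, the location $\loc{test}(i,j,\sigma)$ performs
$\exit(\sigma v^{(i)}_j/B,\,0)$. At a positive counter value it decrements the
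counter and moves to $\loc{test}(i,j',\tau)$, where $(j',\tau)$ is drawn from
$\mix(\sigma\,\row_j(N_i)/B)$. By (\ref{eq mix}) and induction on $n$,
\begin{equation}\label{eq test}
\bias_\pa(\loc{test}(i,j,\sigma),n)=\frac{\sigma\,(N_i^nv^{(i)})_j}{B\,(dB)^n},
\qquad
\bias_\chi(\loc{test}(i,j,\sigma),n)=0 .
\end{equation}

\medskip\noindent{\em Main loop.}
For every word $w$ over $\{\pm1\}$ of length at most $k$ there are locations
$\loc{main}(j,\sigma,w)$. For nonempty $w$ there are also locations
$\loc{check}(j,\sigma,w)$, which are labeled by $\pc$. At counter value $0$, all
these locations perform $\exit(0,\,\sigma v_j/B)$. At a positive counter value they
behave as follows.
\begin{itemize}
\item If $|w|<k$, then $\loc{main}(j,\sigma,w)$ moves to
$\loc{check}(j,\sigma,w\tau)$ with probability $1/4$ for each $\tau$. With the
remaining probability $1/2$ it performs $\exit(0,-1/2)$.
\item If $|w\tau|=i$, then $\loc{check}(j,\sigma,w\tau)$ moves to
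$\loc{test}(i,1,-\tau)$ or to $\loc{main}(j,\sigma,w\tau)$, with probability $1/2$
each.
\item If $|w|=k$, then $\loc{main}(j,\sigma,w)$ decrements the counter and moves to
$\loc{main}(j',\tau,\epsilon)$, where $\epsilon$ is the empty word and $(j',\tau)$ is
drawn from $\mix(\sigma\,\row_j(M_w)/B)$.
\end{itemize}

\noindent{\em Claim.}
Every configuration with a location $\loc{main}(j,\sigma,w)$ has $\pa$-bias $0$.
Moreover, for $n\geq1$ and $|w\tau|=i$,
\begin{equation}\label{eq check}
\bias_\pa(\loc{check}(j,\sigma,w\tau),n)\ =\ \frac{-\tau\,u_i(n)}{2B\,(dB)^n}.
\end{equation}

\noindent{\em Proof of the claim.}
We use induction on $n$ and, for fixed $n$, downward induction on $|w|$. For $n=0$
the first statement is immediate. For $n\geq1$ and $|w|=k$ it follows from the case
$n-1$. Let $n\geq1$ and $|w|<k$. By induction, $(\loc{main}(j,\sigma,w\tau),n)$ has
$\pa$-bias $0$, so (\ref{eq test}) gives (\ref{eq check}). The two values of
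(\ref{eq check}) for $\tau=\pm1$ cancel, and $\exit(0,-1/2)$ contributes $0$. Hence
$(\loc{main}(j,\sigma,w),n)$ has $\pa$-bias $0$. This proves the claim.

\medskip
By (\ref{eq check}), the configuration $(\loc{check}(j,\sigma,w\tau),n)$ satisfies
$\chi$ exactly if $\tau$ is {\em not} the sign of $u_i(n)$. Now let $n\geq1$, let
$|w|=i-1<k$, and let $\tau$ be the sign of $u_i(n)$. Summing the contributions of the
wrong guess, the right guess, and the exit, and using (\ref{eq test}), we get
\begin{align*}
\bias_\chi(\loc{main}(j,\sigma,w),n)
&=\ \tfrac14\cdot1+\tfrac14\cdot\tfrac12\,\bias_\chi(\loc{main}(j,\sigma,w\tau),n)
+\tfrac12\cdot(-\tfrac12)\\
&=\ \tfrac18\,\bias_\chi(\loc{main}(j,\sigma,w\tau),n).
\end{align*}
Applying this $k$ times leads from the empty word to $w(n)$. By (\ref{eq mix}) and
induction on $n$,
\[
\bias_\chi(\loc{main}(j,\sigma,\epsilon),n)\ =\ \frac{\sigma\,y_j(n)}{B\,(8^kdB)^n}.
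\]
So we can take $q=\loc{main}(1,1,\epsilon)$.
\end{proof}

\begin{theorem}\label{thm data}
It is undecidable whether $(q_0,0)\models\Phi$ for a given pOC and a given location
$q_0$, where $\Phi$ is the fixed formula (\ref{eq Phi}). This holds even for pOCs
whose transition probabilities are all $1/2$ or $1$, that never increment after a
decrement, and that reach an absorbing configuration in finite expected time.
\end{theorem}

\begin{proof}
Let $P\in\Z[x_1,\ldots,x_k]$ be given. By Lemma~\ref{L sign}, compute LRS
$u_1,\ldots,u_k$ without zeros whose signs describe the sets $S_1,\ldots,S_k$ of
Sec.~\ref{S odometer}. By (\ref{eq reading}), the reading $x(n)$ arises from
$x(n-1)$ by an integer affine map that depends only on the sign word $w(n)$. Apply
Lemma~\ref{L linear} to these maps and to the polynomial $1-P^2$. We obtain matrices
$M_w$ and a vector $v$ for which the sequence $y$ of Prop.~\ref{prop main} satisfies
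\[
y_1(n)\ =\ 1-P(x(n))^2 .
\]
Since $P(x(n))$ is an integer, Prop.~\ref{prop main} yields a pOC and a location $q$
with
\begin{equation}\label{eq root}
\bias_\chi(q,n)>0\quad\Longleftrightarrow\quad P(x(n))=0 .
\end{equation}
Add two locations $q_0$ and $\loc{start}$, and label the latter by $\ps$. At every
counter value, $q_0$ increments the counter and stays in $q_0$ with probability
$1/2$, and otherwise moves to $\loc{start}$. The location $\loc{start}$ moves to $q$.
Every configuration $(\loc{start},n)$ is reached from $(q_0,0)$ with positive
probability. So $(q_0,0)\models\Phi$ if and only if $P(x(n))=0$ for some $n$. By
Thm.~\ref{thm odometer}, this holds if and only if $P$ has a root in $\N^k$, which is
undecidable by Thm.~\ref{thm dprm}.

It remains to check the restrictions. Only $q_0$ increments, and it is never
re-entered. It is left after two steps in expectation, and from $(\loc{start},n)$ a
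sink is reached within $O(k(n+1))$ steps. All probabilities are dyadic. So each
distribution can be replaced by a finite tree of fair coin tosses through new
unlabeled locations, with the counter update on the last edge. The new locations
satisfy none of $\pa$, $\chi$, and $\ps$. Hence the probabilities that occur in
$\Phi$ do not change at the old configurations.
\end{proof}

The formula $\Phi$ nests two bounds other than $0$ and $1$. We do not settle the case
where such bounds are not nested. By Prop.~\ref{prop main} with $k=0$, or by the
method of \cite{AAOW15}, an algorithm for that case would decide the Positivity
problem for LRS.

\section{PCTL is undecidable for a fixed process}\label{S expression}

To fix the process, we use one polynomial for the halting problem and move its
parameter into the formula. For this we add a branch whose success probability
reveals the first coordinate of the reading. For a rational $\theta\in[0,1]$ let
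\[
\Phi_\theta\ =\ \Pop_{>0}\,\F\bigl(\ps\ \wedge\ \Pop_{>1/2}\,\F\chi\ \wedge\
\Pop_{=\theta}\,\F(\pd\wedge\psi)\bigr).
\]

\begin{theorem}\label{thm expression}
There is a fixed pOC with a location $q_0$ for which it is undecidable, given
$\theta$, whether $(q_0,0)\models\Phi_\theta$.
\end{theorem}

\begin{proof}
Let $K\subseteq\N$ be recursively enumerable and undecidable, and let $P$ be a
polynomial for $K$ as in Thm.~\ref{thm dprm}. Take the pOC built for $P$ in the proof
of Thm.~\ref{thm data}, before the conversion to fair coins. Add two locations
$\loc{walk}$ and $\loc{mark}$, and label the latter by $\pd$. We use the following
transitions.
\begin{itemize}
\item $\loc{start}$ now moves to $q$ or to $\loc{walk}$, with probability $1/2$ each.
\item $\loc{walk}$ moves to $\loc{mark}$ with probability $1/2$, moves to
$\loc{test}(1,1,-1)$ with probability $1/4$, and performs $\exit(0,0)$ with
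probability $1/4$.
\item $\loc{mark}$ moves to $\loc{test}(1,1,1)$ with probability $1/2$. Otherwise it
decrements the counter and moves to $\loc{walk}$ if the counter is positive, and it
performs $\exit(0,0)$ if the counter is $0$.
\end{itemize}
Let $b_n$ be the $\pa$-bias of $(\loc{test}(1,1,1),n)$. By (\ref{eq test}), $b_n>0$
if and only if $n\in S_1$. Induction on $n$ gives
\[
\bias_\pa(\loc{mark},n)=b_n/2\qquad\text{and}\qquad
\bias_\pa(\loc{walk},n)=b_n/4-b_n/4=0 .
\]
So $\pd\wedge\psi$ holds exactly at the configurations $(\loc{mark},n)$ with
$n\in S_1$.

Let $\rho_n$ be the probability of $\F(\pd\wedge\psi)$ from $(\loc{walk},n)$. Then
$\rho_n=1/2$ if $n\in S_1$, and $\rho_n=\rho_{n-1}/4$ otherwise. By
(\ref{eq reading}), $\rho_n=\frac12\cdot4^{-x_1(n)}$. Since $\loc{mark}$ is not
reachable from $q$, the probability of $\F(\pd\wedge\psi)$ from $(\loc{start},n)$ is
$4^{-x_1(n)-1}$.

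A run from $\loc{walk}$ never meets $\pc$, and it ends with an instruction of the
form $\exit(\xi,0)$. Hence $\bias_\chi(\loc{walk},n)=0$. By (\ref{eq root}),
$(\loc{start},n)$ therefore still satisfies $\Pop_{>1/2}\F\chi$ exactly if
$P(x(n))=0$.

For $\theta=4^{-h-1}$ we conclude that $(q_0,0)\models\Phi_\theta$ if and only if
some $n$ satisfies $x_1(n)=h$ and $P(x(n))=0$. By Thm.~\ref{thm odometer}, this is
equivalent to $h\in K$.
\end{proof}

\section{Almost-sure reachability in one-counter Markov decision processes is hard
for EXPTIME}\label{S MDP}

A {\em one-counter Markov decision process} (OC-MDP) \cite{BBEKW10} is defined like a
pOC, except that some locations are controlled. Such a location has nonempty sets of
zero transitions and of positive transitions in place of distributions. A
{\em strategy} chooses among them, possibly at random and depending on the history.
For a set $R$ of locations, $\OptValOne(R)$ is the set of configurations from which
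some strategy reaches $R\times\{0\}$ with probability $1$. Membership in
$\OptValOne(R)$ can be decided in exponential time \cite{BBEKW10}.

\begin{theorem}\label{thm mdp}
Given an OC-MDP, a set $R$ of locations, and a location $q$, deciding whether
$(q,1)\in\OptValOne(R)$ is $\EXPTIME$-complete.
\end{theorem}

The lower bound is proved in two stages. We first encode a computation in the sign of
an optimal finite-horizon payoff. We then turn this sign into the direction in which
the counter drifts.

A {\em finite MDP} has finitely many states and actions, a rational distribution on
next states for each state and action, and a rational {\em payoff}
$V_0(q)\in[-1,1]$ for each state $q$. The maximal expected payoff after $t$ steps
satisfies $V_{t+1}(q)=\max_\mu\E[V_t(q')]$, where $q'$ is the successor of $q$ under
the action $\mu$. Let $p_i$ be the $i$-th prime.

\begin{proposition}\label{prop horizon}
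For every language in $\EXPTIME$ there is a polynomial-time algorithm that maps an
input to a finite MDP, a state $q_0$, and a number $r\geq2$ in unary, with the
following property. For $L=p_1\cdots p_r$, we have $V_L(q_0)>0$ if the input belongs
to the language, and $V_L(q_0)<0$ otherwise.
\end{proposition}

Balaji et al.\ \cite{BKNPS19} showed that finding an optimal action for a horizon
given in binary is $\EXPTIME$-hard. We borrow their idea of representing a
computation by values up to a common offset. The offset is irrelevant when two
actions are compared. Here we compare with the constant $0$, so we must also make the
offset vanish. This is done in Step~3.

\begin{proof}
{\em Step 1: a delay line.}
Take a deterministic exponential-time Turing machine with a single one-way infinite
tape. Encode the cells of its computation table by blocks of $h$ symbols from
$\{\pm1\}$, where $h$ is a power of two and the blank is encoded by $h$ copies of
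$-1$. Choose $T=2^m\geq2h$, with $m$ polynomial in the input length, so that the
computation fits into $T/2$ rows of $W=T/h+2$ cells, with two blanks at each end of
every row. List the rows consecutively as $c_0c_1\cdots$, with blanks at negative
indices. Then $c_{j+W}$ is a fixed function of $c_{j-1},c_j,c_{j+1}$, except on the
non-blank part of the first row.

Hence the table can be written by a Mealy machine of polynomial size that reads and
writes one symbol per step, and whose input consists of $T$ copies of $-1$ followed
by its own output. Indeed, when it starts to write $c_{j+W}$, the last three cells it
has read are $c_{j-1},c_j,c_{j+1}$. The non-blank part of the first row is hardwired.
The machine also remembers whether it has written an accepting cell. So its state
after $T^2$ steps is accepting exactly if the input is accepted.

We embed this run into five phases. At time $t$ a symbol $w_t\in\{-1,0,1\}$ is
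written and the symbol $s_t=w_{t-T}$ is read, where $w_t=0$ for $t<0$. The Mealy
machine changes its state only in phase~III.
\begin{center}
\begin{tabular}{l|l|l|l}
phase & times & $s_t$ & $w_t$\\ \hline
I & $0\leq t<T$ & $0$ & $0$\\
II & $T\leq t<2T$ & $0$ & $-1$\\
III & $2T\leq t<2T+T^2$ & $\pm1$ & output of the Mealy machine\\
IV & $2T+T^2\leq t<3T+T^2$ & $\pm1$ & $0$\\
V & $3T+T^2\leq t$ & $0$ & $0$
\end{tabular}
\end{center}
Let $r=2m+2$, so that $L\geq4T^2\geq3T+T^2$. Let $\ell$ be the number of binary digits
of $L$.

\medskip\noindent
{\em Step 2: registers and modes.}
Let $\beta\geq8$ be an integer, to be fixed in Step~4, and let $\varepsilon=1/\beta$.
For $0\leq t\leq L$, let $y(t)\in\Q^d$ be the vector of the following {\em registers}:
the constant $1$; the $\ell$ binary digits of $t$; for each state of the Mealy
machine, a $0/1$ indicator of being the current state; an answer register, which is
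$1$ if the current state is accepting and $-1$ otherwise; and
\[
u=\varepsilon^{\min(t,T)},\qquad v=u^2,\qquad
x=\sum_{j=0}^{T-1}\varepsilon^js_{t+j},\qquad z=ux .
\]
The dimension $d$ is polynomial and does not depend on $\beta$. All entries of $y(0)$
lie in $\{-1,0,1\}$. At every time $t$ we have $|x-s_t|\leq2\varepsilon$, and so
$|x|,|z|\leq2$.

A {\em cube} is a set of $\ell$-digit numbers obtained by fixing some of the digits.
Every interval is a disjoint union of $O(\ell)$ cubes. So we can partition
$\{0,\ldots,L-1\}$ into $O(\ell^2)$ cubes, on each of which both the phase and the
position of the lowest zero digit are constant.

A {\em mode} $\mu$ consists of one of these cubes, a state of the Mealy machine, and
a symbol $s$ that may be read in the phase of the cube. It determines a written
symbol $w$ and a next state. Let $\mu_t$ be the mode that actually occurs at time $t$.

Each mode $\mu$ defines a linear map $A_\mu$ on the registers, where constants are
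expressed through the register $1$. This map sets the digit at the cube's lowest zero
position to $1$, sets the digits below it to $0$, and copies the other digits. It
sets the indicators and the answer register according to the next state. It replaces
$(u,v)$ by $(\varepsilon u,\varepsilon^2v)$ in phase~I and copies $(u,v)$ in the other
phases. Finally, it performs
\[
x\ \mapsto\ \beta(x-s)+\beta wu,\qquad z\ \mapsto\ \beta(z-su)+\beta wv .
\]
From the definition of the registers we get $y(t+1)=A_{\mu_t}y(t)$. Moreover, for
{\em every} mode $\mu$, all entries of $A_\mu y(t)$ have absolute value at most
$4\beta$.

\medskip\noindent
{\em Step 3: scores.}
Let $\mathrm{err}_\mu(y)$ be the number of digits that disagree with the cube of
$\mu$, plus $1$ if the indicator of the state of $\mu$ is $0$. This is a linear form
in the registers. So is the {\em score}
\[
g_\mu(y)\ =\ 16\beta\,\bigl[\,s(x-s)-w(z-su)-5\,\mathrm{err}_\mu(y)\,\bigr],
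\]
because $s$ and $w$ are constants of the mode. We claim that
\begin{align}
g_{\mu_t}(y(t))\ &\geq\ g_\mu(y(t))+8\beta
\qquad\text{for all } t<L \text{ and } \mu\neq\mu_t,\label{eq gap}\\
\sum_{t<L}\varepsilon^{2t}g_{\mu_t}(y(t))\ &=\ 0 .\label{eq cancel}
\end{align}

For $\mu=\mu_t$, the square bracket at $y(t)$ equals $(s_t-w_tu)(x-s_t)$, which is at
least $-4\varepsilon\geq-1/2$. For an arbitrary mode it is at most
\[
s(s_t-s)+2\varepsilon+3u-5\,\mathrm{err}_\mu(y(t)),
\]
and $s(s_t-s)\leq0$. If $\mathrm{err}_\mu(y(t))\geq1$, this bound is at most $-1$.
Suppose instead that $\mathrm{err}_\mu(y(t))=0$ and $\mu\neq\mu_t$. Then $t$ lies in
phase III or IV, $s=-s_t\neq0$, and $u\leq\varepsilon$. The bound is then at most
$-2+5\varepsilon\leq-1$. This proves (\ref{eq gap}).

For (\ref{eq cancel}), note that $w_t=s_{t+T}$, that $u=\varepsilon^T$ whenever
$w_t\neq0$, and that $s_t=0$ unless $2T\leq t<L$. Therefore
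\begin{align*}
\sum_{t<L}\varepsilon^{2t}\,s_t\,(x(t)-s_t)
&=\ \sum_{t<L}\ \sum_{j=1}^{T-1}\varepsilon^{t+(t+j)}\,s_t\,s_{t+j},\\
\sum_{t<L}\varepsilon^{2t}\,w_t\,u(t)\,(x(t)-s_t)
&=\ \sum_{t<L}\ \sum_{j=1}^{T-1}\varepsilon^{(t+j)+(t+T)}\,s_{t+j}\,s_{t+T}.
\end{align*}
Both right-hand sides equal the sum of $\varepsilon^{a+b}s_as_b$ over all pairs with
$0<b-a<T$. Subtracting them gives (\ref{eq cancel}).

\medskip\noindent
{\em Step 4: the MDP.}
View $g_\mu$ as a row vector. All entries of $g_\mu\pm\row_i(A_\mu)$ have absolute
value at most $D\beta$, where $D=80\ell+97$. Put $\beta=dD$. The MDP has the states
$(i,\sigma)\in[d]\times\{\pm1\}$, with payoffs $\sigma y_i(0)$, and its actions are the
modes. Under the action $\mu$, the successor of $(i,\sigma)$ is drawn from
\[
\mix\bigl(d\varepsilon^2\,(g_\mu+\sigma\,\row_i(A_\mu))\bigr).
\]
This is well defined since $d\varepsilon^2\cdot D\beta=1$, and the MDP can be
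constructed in polynomial time. We show by induction on $t\leq L$ that
\[
V_t(i,\sigma)\ =\ Z_t+\sigma\varepsilon^{2t}y_i(t),\qquad\text{where}\quad
Z_t=\sum_{j<t}\varepsilon^{2j+2}g_{\mu_j}(y(j)).
\]
This is clear for $t=0$. If it holds for $t$, then (\ref{eq mix}) gives
\[
V_{t+1}(i,\sigma)\ =\ Z_t+\varepsilon^{2t+2}\max_\mu
\bigl(g_\mu(y(t))+\sigma\,(A_\mu y(t))_i\bigr).
\]
By (\ref{eq gap}) and the bound $4\beta$ from Step~2, the maximum is attained at
$\mu_t$. This completes the induction. By (\ref{eq cancel}) we have $Z_L=0$. So we
can take $q_0=(i,1)$, where $i$ is the index of the answer register.
\end{proof}

In the second stage, the counter modulo $L$ serves as the clock of the finite MDP. As
in \cite{BBEKW10,GL10}, we inspect the counter through its residues modulo small
primes. A residue test that ended the run would make the drift irrelevant, so our
tests have to return. They disturb the counter, but they do so symmetrically and add
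nothing to the drift.

\begin{proof}[Proof of Thm.~\ref{thm mdp}]
Take the finite MDP, $q_0$, $r$, and $L$ from Prop.~\ref{prop horizon}. In our OC-MDP
every configuration with counter value $0$ is absorbing. At positive counter values it
runs the following program, where $\eta$ ranges over $\{\pm1\}$.
\begin{description}
\item[$\loc{Ask}$ (a subroutine).] For $i=1,\ldots,r$, the controller announces a
residue $c$ modulo $p_i$, and then a fair coin is tossed. On heads, the calling
procedure is abandoned and control passes to $\loc{Audit}(i,c)$. If all $r$ coins
show tails, the subroutine returns. Its result is {\em true} exactly if all announced
residues were $0$.
\item[$\loc{Audit}(i,c)$.] Do one of the following, each with probability $1/3$:
increment the counter and go to $\loc{Audit}(i,c+1)$; decrement it and go to
$\loc{Audit}(i,c-1)$; or choose $\eta$ uniformly and go to $\loc{Move}(\eta)$. The
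second argument is taken modulo $p_i$.
\item[$\loc{Move}(\eta)$.] Repeat ``add $\eta$ to the counter and call $\loc{Ask}$''
until the result is true. Then go to $\loc{Round}$.
\item[$\loc{Round}$.] Choose $\eta$ uniformly and put the finite MDP into state $q_0$.
Repeat ``let the controller play one step of the finite MDP, add $\eta$ to the counter,
and call $\loc{Ask}$'' until the result is true. Let $q$ be the state reached by the
finite MDP. Choose $\eta'\in\{\pm1\}$ at random with mean $-V_0(q)$, and go to
$\loc{Move}(\eta')$.
\end{description}
This program needs polynomially many locations. Let $R$ consist of all locations
except the $\loc{Audit}(i,c)$ with $c\neq0$. The initial configuration is
$(\loc{Move}(1),1)$. We show that it belongs to $\OptValOne(R)$ if and only if
$V_L(q_0)>0$.

\medskip\noindent{\em Honesty.}
A strategy is {\em honest} if almost surely all announced residues are the true
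residues of the counter. After a false announcement, there is a positive probability
that an audit starts and counts straight down to zero. The run is then trapped outside
$R$. Under an honest strategy, on the other hand, the second argument of $\loc{Audit}$
is always the true residue, so zero can be reached only in $R$. Hence it suffices to
determine whether some honest strategy reaches counter value $0$ almost surely.

For this question we may let the program continue through zero, with a counter in $\Z$
and with honest announcements. The only remaining choices are the actions in the
finite MDP. The location $\loc{Round}$ is entered only at multiples of $L$. A
{\em round} is the part of a run between two consecutive entries.

Let $\Lambda$ be the number of counter changes in a round, and let $\Delta$ be their
sum. From any point of a run, with probability at least $\frac13\cdot2^{-r(2L+1)}$, a
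running audit stops at once and no new audit starts before the next entry to
$\loc{Round}$. This entry then occurs within $2L$ counter changes. So $\loc{Round}$ is
entered almost surely, and $\Lambda$ has an exponentially decreasing tail, uniformly
over all histories and honest strategies.

\medskip\noindent{\em The mean of a round.}
Suppose that $\loc{Move}(1)$ is entered at a multiple of $L$, which we translate to
$0$. Let $\zeta$ be the expected counter value at the next entry to $\loc{Round}$.
After the first increment, the counter almost surely hits $0$ or $L$, no later than
that entry, and it hits $L$ first with positive probability. At the moment of the hit,
the program is either in an audit, or about to make a call of $\loc{Ask}$ that leads
to $\loc{Round}$ unless an audit starts. In both cases the remaining displacement has
a symmetric distribution, as one sees by reflecting the counter in its current value
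and reversing all later directions. Hence
$\zeta=L\cdot\Pr(L\text{ is hit first})>0$. For $\loc{Move}(-1)$ the corresponding
expectation is $-\zeta$.

Now split a round at the moment when the loop of $\loc{Round}$ is completed. If an
audit interrupts the loop, let the first part be the whole round. The distribution of
the displacement in the first part does not depend on the actions. It is symmetric,
because $\eta$ is uniform. The loop is completed with probability $2^{-rL}$, and in
that case it has run exactly $L$ times. The coins of $\loc{Ask}$ are independent of
the random transitions of the finite MDP. So, conditioned on completion, the controller
plays some strategy of the finite MDP for $L$ steps. Let $V$ be the expected payoff of
that strategy. Then, given the history before the round,
\begin{equation}\label{eq drift}
\E[\Delta]\ =\ -2^{-rL}\,\zeta\,V\ \geq\ -2^{-rL}\,\zeta\,V_L(q_0),
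\end{equation}
with equality if the finite MDP is played optimally.

\medskip\noindent{\em Case $V_L(q_0)>0$.}
Let the controller be honest and use the same optimal strategy in every round. The
displacements of the rounds are then independent and identically distributed, and
their mean is negative by (\ref{eq drift}). By the strong law of large numbers, the
counter almost surely becomes negative. Since it moves in unit steps, it hits $0$.

\medskip\noindent{\em Case $V_L(q_0)<0$.}
Fix any honest strategy. By (\ref{eq drift}), the conditional mean of $\Delta$ is at
least a positive constant in every round. For $\vartheta>0$ we have
$\exp(-\vartheta\Delta)\leq1-\vartheta\Delta+\vartheta^2\Lambda^2\exp(\vartheta\Lambda)$.
By the tail bound on $\Lambda$, there are $\vartheta>0$ and $\rho<1$ such that, given
any history,
\[
\E[\exp(-\vartheta\Delta)]\leq\rho\qquad\text{and}\qquad
\E[\exp(\vartheta\Lambda)]\leq2 .
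\]
Suppose that a round starts at counter value $n>0$, and number the rounds from there
by $j=0,1,\ldots$\,. Let round $j$ start at $X_j$ and have $\Lambda_j$ counter changes.
The counter can hit $0$ in round $j$ only if $\Lambda_j\geq X_j$. This has probability
at most
\[
\E[\exp(\vartheta(\Lambda_j-X_j))]\ \leq\ 2\rho^j\exp(-\vartheta n).
\]
The sum of these bounds over all $j$ is less than $1$ if $n$ is large.

Finally, with positive probability a round starts at such a large $n$ before the
counter has hit $0$. Indeed, the initial $\loc{Move}(1)$ may run to $L$ without an
audit. After that, each round may gain $L$ using only increments: it chooses $\eta=1$,
its first coin starts an audit, the audit passes at once to $\loc{Move}(1)$, and no
further audit occurs. Hence no honest strategy reaches $0$ almost surely.
\end{proof}

\end{document}
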